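\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathcal G}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Com}{Com}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Commutators and envelopes in NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hempel and Onshuus on definable envelopes of abelian, normal solvable and nilpotent subgroups in NTP$_2$ theories.
\end{abstract}

\maketitle

\section{Introduction}

Model theory has little hold on an arbitrary subgroup of a definable group until that subgroup is placed inside a definable one with similar algebraic properties, a \emph{definable envelope}. In a stable group, every abelian, nilpotent or solvable subgroup has an envelope of the same kind (see \cite{Po}).

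For dependent theories, Shelah \cite{Sh} found abelian envelopes in a saturated extension, and de Aldama \cite{dAl} did the same for nilpotent and normal solvable subgroups. For simple theories, Milliet \cite{Mi} obtained envelopes up to a finite error. Chernikov, Kaplan and Simon \cite{CKS} conjectured that envelopes up to finite index exist in all theories without the tree property of the second kind (NTP$_2$ theories). Hempel and Onshuus \cite{HO} constructed them, in a saturated extension, for abelian, nilpotent and normal solvable subgroups.

Their proof, the only earlier one we know, first uses NTP$_2$ to bound the size of certain conjugacy classes. Four further results then turn this bound into finite commutator subgroups: Neumann's theorem on groups with bounded conjugacy classes \cite{Ne}, Schlichting's theorem on uniformly commensurable subgroups \cite{Sch}, and Hempel's symmetry and finiteness theorems for almost centralizers \cite{He}. A purely group-theoretic proof of symmetry has recently appeared in \cite[Lemma 2.5]{HK}.

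In this paper we prove the same theorem, with the same bounds, using none of these results. The point is that NTP$_2$ directly limits the \emph{number of commutators}. If $Z$ is central in $H$, then $H$ lies in a definable group $K$ for which the set of all $[k,z]$ with $k\in K$ and $z\in Z$ is finite. In the centralizer of this finite set, the elements of $Z$ belong to the second center, and this is the whole inductive step of the nilpotent case. The abelian and solvable cases come from the same lemma.

\section{Preliminaries}

Definable means definable with parameters. We allow imaginaries, which affects neither saturation nor NTP$_2$, so that quotients by definable normal subgroups are definable. A $\lambda$-saturated extension of a definable group is its set of points in a $\lambda$-saturated elementary extension of the ambient model.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The lower central series of $H$ is $H=\gamma_1(H)\geq\gamma_2(H)\geq\cdots$, its derived series is $H=H^{(0)}\geq H'=H^{(1)}\geq\cdots$, and its second center is $Z_2(H)$. The \emph{class} of a solvable group is its derived length. For subgroups $A$ and $B$ we consider the \emph{set}
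\[
\Com(B,A)=\{[b,a]: b\in B,\ a\in A\}.
\]

\begin{defn}
A group is \emph{almost abelian} if all its conjugacy classes are finite, and \emph{finite-by-abelian} if its derived subgroup is finite. A subgroup $K$ \emph{almost contains} a subgroup $H$, written $H\ls K$, if $H\cap K$ has finite index in $H$.
\end{defn}

A finite-by-abelian group $A$ is almost abelian, since the conjugacy class of $a$ lies in $aA'$.

We recall the dependent and simple cases for comparison only. In both statements $H$ is a subgroup of a definable group $G$.

\begin{fact}[\cite{Sh,dAl}]
In a dependent theory, if $H$ is abelian, nilpotent of class $n$, or normal and solvable of class $n$, then it lies in a definable subgroup of the same kind of a sufficiently saturated extension of $G$.
\end{fact}

\begin{fact}[\cite{Mi}]
In a simple theory, if $H$ is abelian, it lies in a definable finite-by-abelian subgroup of $G$. If $H$ is nilpotent or solvable of class $n$, it is almost contained in a definable subgroup of the same kind of class at most $2n$.
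\end{fact}

Infinite extraspecial groups show that the finite error cannot be avoided (see \cite[Remark 2.7]{HO}).

\medskip

A normal subgroup of $G$ need not stay normal in an extension of $G$. We will therefore replace it by its normal closure there, which leads to the following notion. Let $\kappa$ be an infinite cardinal and let $\G$ be a group definable in a $\kappa^+$-saturated model.

\begin{defn}
A subset of $\G$ is \emph{ind-definable} if it is a union of at most $\kappa$ definable sets.
\end{defn}

\begin{remark}\label{rem}
We will use the following elementary properties.
\begin{enumerate}
\item An ind-definable set generates an ind-definable subgroup. Hence, if $H$ is an ind-definable subgroup, so are all $\gamma_i(H)$ and $H^{(i)}$. So are the intersection of $H$ with a definable subgroup and the image of $H$ in a definable quotient.
\item If $Y=\bigcup_{\alpha<\kappa}Y_\alpha$ with each $Y_\alpha$ definable, then $C_\G(Y)$ is the intersection of the definable subgroups $C_\G(Y_\alpha)$, $\alpha<\kappa$.
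\item The \emph{core} $\bigcap_{g\in\G}K^g$ of a definable subgroup $K$ is definable and normal in $\G$. It contains every normal subgroup of $\G$ which lies in $K$.
\end{enumerate}
\end{remark}

\section{Main result}

We use the finite form of the definition of NTP$_2$, which is equivalent to the usual one by compactness.

\begin{defn}
A theory has \emph{TP$_2$} if there are a formula $\psi(\bar x;\bar y)$ and a number $k$ such that, for every $m$, some array $(\bar c_{r,s}:1\leq r,s\leq m)$ satisfies the following:
\begin{itemize}
\item each row $\{\psi(\bar x;\bar c_{r,s}):1\leq s\leq m\}$ is $k$-inconsistent;
\item any choice of one formula from each row is consistent.
\end{itemize}
Otherwise the theory is \emph{NTP$_2$}.
\end{defn}

The result to be proved is \cite[Theorem 3.2]{HO}. We obtain normality of the envelopes in the whole extension $\G$, so in particular they are normalized by $G$.

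\begin{theorem}[Hempel--Onshuus]\label{main}
Let $H$ be a subgroup of a group $G$ definable in a model of an NTP$_2$ theory, and let $\G$ be an $|H|^+$-saturated extension of $G$.
\begin{enumerate}
\item An abelian $H$ is contained in a definable subgroup $A$ of $\G$ which is finite-by-abelian and hence almost abelian.
\item If $H$ is normal in $G$ and solvable of class $n$, then $H\ls S$ for some definable normal solvable subgroup $S$ of $\G$ of class at most $2n$.
\item If $H$ is nilpotent of class $n$, then $H\ls N$ for some definable nilpotent subgroup $N$ of $\G$ of class at most $2n$.
\end{enumerate}
In {\rm(1)} and {\rm(3)}, if $H$ is normal in $G$, the envelope can be taken normal in $\G$.
\end{theorem}

Several ideas in the proof are borrowed. Choosing elements recursively from two centralizers, and forming an array from cosets of centralizers, come from \cite[Lemma 3.3]{HO}, which builds on \cite{dAl}. Our change is to choose a single new commutator at each stage, instead of a whole row, and to assemble the rows afterwards by multiplication. Multiplying elements to enlarge a conjugacy class goes back to Neumann \cite{Ne}. Products over disjoint blocks of indices are also used in \cite[Example 1]{HK}, to build chains of centralizers in a particular group of class two. The two inductions follow the pattern of \cite{Mi,PW,HO}. Finite sets of commutators occur in the proof of \cite[Lemma 3.3]{PW}, and ind-definable subgroups are used throughout \cite{He}.

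\medskip

We begin with a reduction. A finite $H$ is its own envelope, and it is normal in $\G$ if it is normal in $G$, by elementarity. So let $\kappa=|H|$ be infinite. Then $H$ is ind-definable in $\G$, being a union of $\kappa$ singletons.

If $H$ is normal in $G$, let $\widehat H$ be the subgroup generated by the $\G$-conjugacy classes of the elements of $H$. It is ind-definable and normal in $\G$. Moreover, it satisfies every law $w=1$ of $H$. Indeed, a tuple from $\widehat H$ can be written as $\bar t(\bar h,\bar g)$, where $\bar h$ is from $H$, $\bar g$ is from $\G$, and each coordinate of $\bar t$ is a product of conjugates $h_i^{g_i}$. The sentence
\[
\forall\bar y\ \ w(\bar t(\bar h,\bar y))=1
\]
holds in $G$ because $H$ is normal there, and so it holds in $\G$. Thus $\widehat H$ is abelian, nilpotent or solvable when $H$ is, of the same class, and an envelope of $\widehat H$ is an envelope of $H$.

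It therefore suffices to treat ind-definable subgroups of $\G$, with normality meaning normality in $\G$. The three parts of Theorem \ref{main} then become Propositions \ref{abelian}, \ref{solvable} and \ref{nilpotent}. \emph{From now on we fix a $\kappa^+$-saturated model of an NTP$_2$ theory, and $\G$ denotes an arbitrary group definable in it.}

The hypothesis NTP$_2$ enters only through the next lemma.

\begin{lemma}\label{pattern}
There is no sequence $(a_i,b_i)_{i<\omega}$ of pairs from $\G$ such that
\begin{enumerate}
\item[(a)] $a_i$ commutes with $a_j$ and $b_j$ whenever $i\neq j$;
\item[(b)] for every $j$, the commutator $[b_j,a_j]$ is not in $\Gamma_j=\langle a_i,b_i:i<j\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is one. For finite $I\subseteq\omega$, let $b_I$ be the product of the $b_i$ with $i\in I$, in decreasing order of the indices. By (a), conjugating $b_I$ by $a_i$ changes only the factor $b_i$.

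The conjugates $b_I^{a_i}$ for $i\in I$ are distinct. For suppose that $b_I^{a_i}=b_I^{a_j}$ with $i<j$ in $I$. Cancelling the factors of index greater than $j$ leaves $b_ju=b_j^{a_j}v$ with $u,v\in\Gamma_j$. Then $[b_j,a_j]=uv^{-1}\in\Gamma_j$, against (b).

Now take disjoint sets $I_1,\dots,I_m\subseteq\omega$ of size $m$. Consider the array of instances of the formula $y^x=z$ whose $r$-th row is
\[
\{\,b_{I_r}^{\,x}=b_{I_r}^{\,a_i}\ :\ i\in I_r\,\}.
\]
We have just seen that each row is $2$-inconsistent. Given $i_r\in I_r$ for each $r$, put $x=a_{i_1}\cdots a_{i_m}$. These factors commute with one another, and all of them other than $a_{i_r}$ commute with $b_{I_r}$. Hence $b_{I_r}^{\,x}=b_{I_r}^{\,a_{i_r}}$ for every $r$. As $m$ is arbitrary, the theory has TP$_2$, a contradiction.
\end{proof}

All three cases rest on the following consequence.

\begin{lemma}\label{key}
Let $Z\leq H$ be ind-definable subgroups of $\G$, with $Z$ central in $H$. Then there are definable subgroups $A\geq Z$ and $K\geq H$ such that $\Com(K,A)$ is finite.
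\end{lemma}

\begin{proof}
Suppose not. We construct a sequence forbidden by Lemma \ref{pattern}, in which moreover each $a_i$ centralizes $H$ and each $b_i$ centralizes $Z$. Given the pairs with $i<j$, put
\[
P=C_\G\bigl(H\cup\{a_i,b_i:i<j\}\bigr),\qquad
Q=C_\G\bigl(Z\cup\{a_i:i<j\}\bigr).
\]
Since $Z$ is a central subgroup of $H$, we have $Z\leq P$ and $H\leq Q$. By Remark \ref{rem}(2), each of $P$ and $Q$ is an intersection of at most $\kappa$ definable subgroups. As $\Gamma_j$ is countable, the conditions
\[
x\in P,\qquad y\in Q,\qquad [y,x]\notin\Gamma_j
\]
are expressed by at most $\kappa$ formulas. Finitely many of these only require that $x$ lie in some definable $A\geq Z$, that $y$ lie in some definable $K\geq H$, and that $[y,x]$ avoid a finite set. This is possible because $\Com(K,A)$ is infinite. By saturation, some pair $(x,y)=(a_j,b_j)$ satisfies all the conditions. The first two give (a) and the additional requirement, and the third gives (b).
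\end{proof}

\subsection{Abelian subgroups}

\begin{prop}\label{abelian}
Every ind-definable abelian subgroup $H$ of $\G$ lies in a definable subgroup $A$ with $A'$ finite. If $H$ is normal, $A$ can be taken normal.
\end{prop}

\begin{proof}
Apply Lemma \ref{key} with $Z=H$ and intersect the two resulting groups. This gives a definable $A\geq H$ such that $X=\Com(A,A)$ is finite. Choose $A$ with $|X|$ least, so that
\[
\Com(B,B)=X\quad\text{for every definable $B$ with }H\leq B\leq A.\tag{$*$}
\]
Let $x,y\in X$. The group $C_A(H)$ is an intersection of at most $\kappa$ groups $B$ as in $(*)$, so by saturation $x=[a,b]$ for some $a,b\in C_A(H)$. Then $(*)$ applies to $C_A(a,b)$, so $y=[c,d]$ for some $c,d\in A$ commuting with $a$ and $b$. Hence
\[
xy=[ac,bd]\in X.
\]
Thus the finite set $X$ is a subgroup, and $A'=X$. If $H$ is normal, replace $A$ by its core.
\end{proof}

\subsection{Solvable subgroups}

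\begin{prop}\label{solvable}
Every ind-definable normal solvable subgroup $H$ of $\G$ of class at most $n$ is almost contained in a definable normal solvable subgroup $S$ of class at most $2n$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\G$ at once. The case $n=0$ is trivial. For $n\geq1$, Proposition \ref{abelian} gives a definable normal subgroup $A\geq H^{(n-1)}$ with $A'$ finite. The induction hypothesis, applied to $HA/A$ in $\G/A$, gives a definable normal subgroup $S_0\geq A$ of $\G$ with $H\ls S_0$ and $S_0^{(2n-2)}\leq A$.

Put $S=C_{S_0}(A')$. As $A'$ is finite and normal in $\G$, the group $S$ is definable, normal in $\G$ and of finite index in $S_0$. In particular $H\ls S$. Finally $S^{(2n-1)}\leq A'\cap S\leq Z(S)$, so $S^{(2n)}=1$.
\end{proof}

\subsection{Nilpotent subgroups}

\begin{prop}\label{nilpotent}
Every ind-definable nilpotent subgroup $H$ of $\G$ of class at most $n$ is almost contained in a definable nilpotent subgroup $N$ of class at most $2n$. If $H$ is normal, $N$ can be taken normal.
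\end{prop}

\begin{proof}
Again we use induction on $n$, for all $\G$ at once, and $n=0$ is trivial. For $n\geq 1$, the group $Z=\gamma_n(H)$ is ind-definable and central in $H$. By Lemma \ref{key} there is a definable $K\geq H$ such that $X=\Com(K,Z)$ is finite. If $H$ is normal, we may take $K$ normal by passing to its core.

Let $L$ be the definable group $C_K(X)$. Since $H$ normalizes $K$ and $Z$, it permutes the finite set $X$. So $H_0=H\cap L$ has finite index in $H$. For $l\in L$ and $z\in Z\cap L$ we have $[l,z]\in X\cap L\subseteq Z(L)$. Therefore
\[
\gamma_n(H_0)\leq Z\cap L\leq Z_2(L).
\]
Thus the image of $H_0$ in the definable group $N_\G(L)/Z_2(L)$ has class at most $n-1$. By induction, this image is almost contained in a definable nilpotent subgroup $N_0/Z_2(L)$ of class at most $2n-2$. Put $N=N_0\cap L$. Then $N$ almost contains $H_0$, and hence $H$. Also $\gamma_{2n-1}(N)\leq Z_2(L)$ and $N\leq L$, so $\gamma_{2n+1}(N)=1$.

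If $H$ is normal, then $Z$, $K$, $X$, $L$ and $H_0$ are invariant under conjugation by $\G$. So $N_\G(L)=\G$, the induction hypothesis lets us take $N_0$ normal in $\G$, and then $N$ is normal.
\end{proof}

This completes the proof of Theorem \ref{main}. As in \cite{PW,HO}, a normal subgroup can be enveloped entirely at the cost of a larger class.

\begin{cor}
In the setting of Theorem \ref{main}, suppose that $H$ is normal in $G$ and nilpotent (respectively solvable) of class $n$. Then $H$ is contained in a definable normal nilpotent (respectively solvable) subgroup of $\G$ of class at most $3n$.
\end{cor}

\begin{proof}
We may assume that $H$ is infinite. Let $N$ be the normal envelope of $\widehat H$ given by Proposition \ref{nilpotent} (respectively \ref{solvable}). The normal subgroup $N\widehat H$ is a finite union of cosets of $N$, so it is definable. A product of two normal solvable subgroups of classes $c$ and $d$ is solvable of class at most $c+d$, and by Fitting's theorem the same holds for nilpotent subgroups. Hence $N\widehat H$ has class at most $2n+n$.
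\end{proof}

\end{document}
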